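# Uniform inference in spatial autoregressions at and near the unit root

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a limit theory and uniformly valid confidence sets for the coefficient of a spatial autoregression, on a parameter space that includes the unit root. The network may be any connected undirected one with comparable degrees. No spectral gap, geometry or convergence of the networks is assumed, and the errors may be non-normal with unknown heteroskedasticity. A robust moment estimator attains the optimal rate at every parameter value. It is asymptotically normal if and only if the spectral norm of the spatial multiplier is negligible relative to the square root of the information. On the $d$-dimensional lattice, the unit root limit is of Dickey–Fuller type for $d\le3$ and normal for $d\ge4$. A grid wild bootstrap is valid in all these regimes at once.

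*JEL classification:* C12, C13, C21

*Keywords:* Spatial autoregression, Spatial unit root, Uniform inference, Unknown heteroskedasticity, Grid bootstrap

## 1. Introduction

This paper solves the problem of inference on the coefficient $\lambda$ of the spatial autoregressive (SAR) model $y=\lambda Wy+X\beta+\epsilon$ when $\lambda$ may be close or equal to one. The model goes back to Whittle (1954) and is the standard description of spillovers in a cross-section. Its asymptotic theory rests on central limit theorems for linear-quadratic forms (Kelejian and Prucha, 2001). That theory covers quasi-maximum likelihood (Lee, 2004) and estimators that are robust to unknown heteroskedasticity (Lin and Lee, 2010; Kelejian and Prucha, 2010; Liu and Yang, 2015).

These results require $(I-\lambda W)^{-1}$ to have bounded row and column sums. For row-normalized $W$, this keeps $\lambda$ away from one and so excludes strong spillovers. In time series the corresponding gap was closed in two steps. Dickey and Fuller (1979) and Phillips (1987) found the limit laws at and near the unit root. Andrews (1993), Hansen (1999) and Mikusheva (2007) then developed intervals that are valid at any distance from it. Fingleton (1999) raised the spatial question, which is harder because the units have no order and the answer depends on the network.

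The existing answers are partial; see Gupta (2026) for a survey. Beenstock, Feldman and Felsenstein (2012) simulate critical values for particular lattices. Lee and Yu (2013) let $\lambda\to1$, separate the unit eigenvalues of $W$ from a stable remainder, and obtain normal limits. On a connected lattice, however, the other eigenvalues accumulate at one. Rossi and Lieberman (2023) admit the unit root in a class of models with similarity-based weights. They find normal limits when the row-sum norm of the multiplier grows more slowly than $n$, and nonstandard behaviour at order $n$. Bhattacharyya, Richardson and Franklin (1997) treat unilateral models, and Müller and Watson (2024) model persistence by continuous-space processes. To our knowledge, no earlier work gives the unit root limit law for ordinary contiguity matrices, or a heteroskedasticity-robust confidence set that is valid uniformly up to the unit root.

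We obtain three results, each for all connected undirected networks with comparable degrees. First, we find the optimal rate for estimating $\lambda$, and an estimator that attains it and whose law depends asymptotically on the errors only through their variances. Second, we give a necessary and sufficient condition for this estimator to be asymptotically normal, and compute the non-normal limits on lattices. Third, we construct a uniformly valid confidence set. In the pure SAR model with an intercept, it has exact asymptotic coverage and optimal order of length.

Two facts drive the proofs. The estimating function is monotone for every data vector, so the distribution of its root is determined by linear-quadratic forms. Hillier and Martellosio (2018) use this device for the Gaussian likelihood. Also, eigenvectors with eigenvalues near one must be spread over many units, a bound due to Lyons and Oveis Gharan (2018) for regular graphs. No single error is therefore influential, even when the central limit theorem fails.

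Section 2 specifies the model and Section 3 the procedures. Section 4 states the asymptotic results, and Section 5 applies them to lattices and maps. The appendix contains the remaining assumptions and all proofs.

*Notation.* For a matrix $H$, $\|H\|$ is the Frobenius norm, $\|H\|_{\rm sp}$ the spectral norm, and $\|H\|_{\rm row}$ the largest Euclidean norm of a row. Also $\operatorname{sym}(H)=(H+H')/2$. The entrywise product is $\circ$, and $\zeta\sim N(0,I_n)$ is independent of the data.

## 2. Model specification

Let $(a_{ij})$ be a symmetric nonnegative $n\times n$ matrix with zero diagonal and row sums $a_i$. Put $D=\operatorname{Diag}(a_i)$ and $W=D^{-1}(a_{ij})$. Row-normalized contiguity and distance-decay matrices have this form. The model is
$$y=\lambda Wy+X\beta+\epsilon,\qquad \lambda\in\Theta=[-1+\kappa,\,1],\tag{1}$$
where $\kappa\in(0,1)$ is fixed. The nonrandom $n\times k$ matrix $X$ includes the constant $1_n$, and the $\epsilon_i$ are independent.

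At $\lambda=1$ the level of $y$ is undetermined, and the intercept must absorb a weighted mean of the errors. We therefore require (1) only up to an additive constant, and we use only procedures that are unchanged when a constant is added to $y$.

Since the errors are heteroskedastic, we can symmetrize at no cost. Let $T=(D/h)^{1/2}$, where $h$ is the degree scale in Assumption 1 below, and define
$$v=\frac{T1_n}{\|T1_n\|},\quad J=I-vv',\quad S=TWT^{-1}-vv',\quad z=JTy,\quad Z=TX,\quad u=T\epsilon .$$
For a connected network, $S$ is symmetric, $Sv=0$, and its eigenvalues lie in $[-1,1)$. Let $P$ be the orthogonal projector onto the columns of $Z$, and let $M=I-P$. With $\mathcal M=J\operatorname{col}(Z)$ and $m=JZ\beta\in\mathcal M$, the model becomes
$$(I-\lambda S)z=m+Ju,\qquad \theta=(\lambda,m).\tag{2}$$

The open interval $\Lambda=\{t:I-tS\succ0\}$ contains $\Theta$. For $t\in\Lambda$, define the spatial multiplier $G_t=S(I-tS)^{-1}$ and its norm $N_t=\|G_t\|$. At the true value write
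$$G=G_\lambda,\qquad N=N_\lambda,\qquad b=MGm,\qquad R=R(\theta)=N+\|b\|.$$
The Gaussian information about $\lambda$ has order $R^2$. The term $N$ comes from the covariance of $y$, and $\|b\|$ comes from the regressors.

## 3. Estimation and inference

### 3.1 Moment condition

Let $\xi=MSz$, $e(t)=M(I-tS)z$ and $\Delta_i(t)=(G_t)_{ii}$. Our estimating function is
$$q(t)=\xi'e(t)-\sum_i\Delta_i(t)\,e_i(t)^2,\qquad t\in\Lambda.\tag{3}$$
The second term removes the diagonal of the quadratic moment. This is the usual protection against heteroskedasticity (Lin and Lee, 2010), and (3) is a variant of the modified score of Liu and Yang (2015).

Since $dG_t/dt=G_t^2$ and $\Delta_i(t)^2\le (G_t^2)_{ii}$,
$$-q'(t)=\sum_i\left[\xi_i^2-2\Delta_i(t)\xi_ie_i(t)+(G_t^2)_{ii}\,e_i(t)^2\right]\ge0.\tag{4}$$
Define $\hat\lambda=\sup\{t\in\Lambda:q(t)>0\}$, with $\hat\lambda=\inf\Lambda$ if the set is empty. As in time series, $\hat\lambda$ may exceed one. By (4) and continuity,
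$$\{\hat\lambda\le t\}=\{q(t)\le0\}\qquad\text{for every }t\in\Lambda.\tag{5}$$

### 3.2 Grid wild bootstrap

We combine the grid bootstrap of Hansen (1999) with wild resampling (Wu, 1986). The regression part is handled by searching over a confidence region, as in Berger and Boos (1994). Fix $\alpha\in(0,1/2)$ and any sequence $r_n\to\infty$ with $r_n\le n$.

**Algorithm 1: Confidence set**

**Step 1.** Compute $\hat\lambda$ by bisection, and the residuals $\hat e=e(\hat\lambda)$.

**Step 2.** For a candidate $\tilde\theta=(\tilde\lambda,\tilde m)$, generate $z^*=(I-\tilde\lambda S)^{-1}\{\tilde m+J(\hat e\circ\zeta)\}$. Let $F^*_{\tilde\theta}$ be the conditional distribution function of the estimator computed from $z^*$.

**Step 3.** Put $\hat m(\tilde\lambda)=P(I-\tilde\lambda S)z$. Let $CS$ be the set of $\tilde\lambda\in\Theta$ for which some $\tilde m\in\mathcal M$ satisfies
$$\|\tilde m-\hat m(\tilde\lambda)\|\le r_n\quad\text{and}\quad \alpha/2\le F^*_{\tilde\theta}(\hat\lambda)\le1-\alpha/2 .$$

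By (5), each bootstrap draw needs only one evaluation of (3), at $t=\hat\lambda$. If $X=1_n$, then $\mathcal M=\{0\}$ and there is no search over $\tilde m$.

## 4. Asymptotic properties

We state the network condition here and leave the other assumptions to Appendix B. They ask for errors with bounded moments, and for regressors that have small leverage and do not absorb almost all of $G$. The conditions on the regressors hold automatically when $X=1_n$.

**Assumption 1 (Network).** For a constant $K\ge1$ and some $h\in[1,n^{1-\kappa}]$, we have $a_{ij}\le K$ and $a_i\le Kh$. Call a link *strong* if $a_{ij}\ge1$. The graph of strong links is connected, and every unit has at least $h$ strong links.

This covers every connected unweighted graph of bounded degree. It also allows the number of neighbours to grow, as in Lee (2004).

Assumptions 1, B1 and B2 are in force throughout. All limits hold along every sequence of networks, regressors, error laws and parameters that satisfies them with fixed constants. They are therefore uniform over this class.

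### 4.1 Properties of the estimator

Let $F_\theta$ be the distribution function of $\hat\lambda$. Let $F^G_\theta$ be the same function when the errors are replaced by normal errors with the same variances.

**Theorem 4.1.**

(i) $R(\hat\lambda-\lambda)=O_p(1)$.

(ii) $\sup_t|F_\theta(t)-F^G_\theta(t)|\to0$.

(iii) Let $u\sim N(0,I)$ and $\|m\|\le n/2$. For every small $\varepsilon>0$ there is an admissible $\tilde\theta$ with $|\tilde\lambda-\lambda|=\varepsilon/R$ such that the laws of $z$ under $\theta$ and $\tilde\theta$ are within $C\varepsilon$ in total variation.

Part (iii) shows that the rate cannot be improved at any network or any value of $\lambda$. Every estimator errs by at least $\varepsilon/(2R)$ with probability at least $(1-C\varepsilon)/2$ at one of the two points. Every set with coverage $1-\alpha$ at both points has diameter at least $\varepsilon/R$ with $\theta$-probability at least $1-2\alpha-C\varepsilon$.

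**Theorem 4.2.** There are constants $c_n$ and $s_n>0$ with $(\hat\lambda-c_n)/s_n\to_d N(0,1)$ if and only if
$$\|G\|_{\rm sp}/R\to0.\tag{6}$$
In that case one can take $c_n=\lambda$ and $s_n\asymp1/R$.

### 4.2 Properties of the confidence set

**Theorem 4.3.**

(i) $\liminf\Pr(\lambda\in CS)\ge1-\alpha$.

(ii) If $r_n\|MGP\|_{\rm sp}/R\to0$, then $\Pr(\lambda\in CS)\to1-\alpha$.

(iii) $\displaystyle \operatorname{diam}(CS)=O_p\left(\min\left\{\frac1N,\ \frac{1+r_n\|G\|_{\rm sp}/N}{R}\right\}\right).$

If $X=1_n$, then $GP=0$ and $R=N$. The coverage is then asymptotically exact and the diameter has the optimal order, uniformly over $\Theta$. With regressors, the order is optimal whenever $\|b\|=O(N)$ or $r_n\|G\|_{\rm sp}=O(N)$. In the remaining cases the bound loses at most the factor $r_n$, which may diverge arbitrarily slowly. Rejecting when $1\notin CS$ gives a spatial unit root test of asymptotic level $\alpha$.

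## 5. Lattices and maps

Consider nearest-neighbour weights on the periodic lattice $(\mathbb Z/\ell\mathbb Z)^d$, so that $n=\ell^d$. Put $\nu_n=2\pi^2/(d\ell^2)$.

**Theorem 5.1.** Let $X=1_n$, let the errors have a common variance, and let $(1-\lambda)/\nu_n\to c\in[0,\infty)$.

(i) If $d\le3$, then $(1-\hat\lambda)/\nu_n$ converges in distribution to the unique zero in $(-1,\infty)$ of
$$\Psi(s)=\sum_{j\ne0}\frac{\zeta_j^2-1}{|j|^2+c}+(s-c)\sum_{j\ne0}\left[\frac{\zeta_j^2}{(|j|^2+c)^2}+\frac1{(|j|^2+c)(|j|^2+s)}\right].$$
Here $j\in\mathbb Z^d$ and the $\zeta_j$ are independent standard normal. The rate is $n^{2/d}$, and the limit is not normal.

(ii) If $d\ge4$, then $\hat\lambda$ is asymptotically normal. The rate is $\sqrt{n\log n}$ for $d=4$ and $\sqrt n$ for $d\ge5$.

**Remark 1 (Maps).** Suppose that the links form a planar graph of maximum degree $d_{\max}=O(1)$. Its second smallest Laplacian eigenvalue is at most $8d_{\max}/n$ (Spielman and Teng, 2007). Comparing Rayleigh quotients shows that $S$ has an eigenvalue $1-O(1/n)$. At the unit root, therefore, $\hat\lambda-1=O_p(1/n)$ on every such map.

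**Remark 2 (Range of the normal approximation).** We have $\|G\|_{\rm sp}\le C/(1-\lambda)$, and $R^2$ is at least a constant times $n/h$ by Lemma C1. Hence $(1-\lambda)\sqrt{n/h}\to\infty$ gives normality on every network. This range is sharp for bounded degrees. Join two copies of a bounded-degree expander by one link and take $X=1_n$. One eigenvalue of $S$ is $1-O(1/n)$ and the others stay away from one, so $N^2\le\|G\|_{\rm sp}^2+Cn$. Then (6) fails whenever $1-\lambda=O(n^{-1/2})$.

## 6. Conclusion

One estimator and one confidence set cover the stable, near unit root and unit root regimes of the SAR model. The user need not know the regime, the error distribution or the form of the heteroskedasticity. Our results are asymptotic and concern $\lambda$ only. They do not cover directed networks or networks with dominant units, and they leave open whether the factor $r_n$ can be removed in general.

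## A. Notations and Definitions

Positive constants $c,C$ depend only on the constants in the assumptions, and $c_L,C_L$ may also depend on a fixed number $L$. Inequalities are asserted for all sufficiently large $n$. Put $\eta=n^{-\kappa/8}$ and $\sigma_i^2=\mathrm Eu_i^2$.

For $t\in\Lambda$, let $\delta=\lambda-t$, $\Delta=\operatorname{Diag}(\Delta_i(t))$ and $B=(I-tS)(I-\lambda S)^{-1}$. Then
$$B=I+\delta G=(I-\delta G_t)^{-1},\qquad G_t=GB^{-1},\qquad G-G_t=\delta G_tG,\tag{A1}$$
and $G_tG\succeq0$. By (2),
$$\xi=b+MGu,\qquad e(t)=Mu+\delta\xi=\delta b+MBu.\tag{A2}$$
Thus $q(t)$ is a polynomial of degree two in $u$.

**Definition A1.** Let $\rho_\theta(t)=|\delta|\max\{R,N_t\}$ and $I_L(\theta)=\{t\in\Lambda:\rho_\theta(t)\le L\}$.

Since $|\delta|N_t=\|I-B^{-1}\|$, the function $\rho_\theta$ increases as $t$ moves away from $\lambda$, and it diverges at both ends of $\Lambda$. So $I_L(\theta)$ is an interval $[t_-,t_+]$ with $\rho_\theta(t_\pm)=L$. On it, (A1) gives
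$$|\delta|\le L/R,\qquad (1+L)^{-1}I\preceq B\preceq(1+L)I.\tag{A3}$$

**Definition A2.** For $Q(x)=\gamma+l'x+x'\Gamma x$ with $\Gamma$ symmetric, put $\omega_i=l_i^2+|\Gamma_{ii}|+\sum_j\Gamma_{ij}^2$. We call $Q$ *diffuse* with constant $C$ if $\sum_i\omega_i\le C$ and $\max_i\omega_i\le C\eta$.

We use the inequality of Carbery and Wright (2001). If $Q$ is a nonzero polynomial of degree at most two in a normal vector, then, with an absolute constant,
$$\Pr\{|Q|\le x(\mathrm EQ^2)^{1/2}\}\le C\sqrt x\qquad\text{for all }x>0.\tag{A4}$$

## B. Regularity Assumptions

**Assumption B1 (Errors).** The $\epsilon_i$ are independent, with mean zero and variance at least $1/K$. For each $p$ there is a constant $K_p$ with $\mathrm E|\epsilon_i|^p\le K_p$.

Since $h\le a_i\le Kh$, the $u_i$ satisfy the same conditions with other constants. The proofs use only finitely many moments, the number depending on $\kappa$.

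**Assumption B2 (Regressors).** We have $k\le K$ and $\|m\|\le n$. For every $t\in\Theta$:

(i) the orthogonal projector onto the columns of $[Z,G_tZ]$ has diagonal entries at most $Kn^{-\kappa}$;

(ii) $\|MG_t\|\ge\kappa N_t$.

Condition (i) is a leverage condition on the regressors and their usual instruments. Condition (ii) holds for every $X$, with a suitable constant, if the $(k+1)$th singular value of $G_t$ is at least a fixed fraction of the largest. Both conditions involve only $W$ and $X$. If $X=1_n$, they follow from $v_i^2\le K/n$, $G_tv=0$ and $M=J$.

## C. Lemmas and Theorems

### C.1 Key lemmas

Lemmas C1–C4 hold for all $\lambda\in\Theta$ and all $m\in\mathcal M$, with no bound on $\|m\|$.

**Lemma C1.**

(i) $N^2\ge cn/h$, $\ \|G\|_{\rm sp}\le Cn^2$ and $\|G\|_{\rm row}\le C\eta N$.

(ii) There is $c_0>0$ such that, for all $i$ and all $t\in\Lambda$ with $|t|\le1+c_0$,
$$|t|\,\|S\|_{\rm row}\le1-2c_0,\qquad |\Delta_i(t)|\le(1-c_0)(G_t^2)_{ii}^{1/2}.$$

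*Proof.* We have $(S^2)_{ii}=(W^2)_{ii}-v_i^2$, where $(W^2)_{ii}=\sum_ja_{ij}^2/(a_ia_j)$ lies in $[(K^2h)^{-1},K/h]$ and $v_i^2\le K/n$. Hence $c/h\le(S^2)_{ii}\le K/h$. For $t\in\Lambda$ with $|t|\le2$, this gives $(G_t^2)_{ii}\ge(S^2)_{ii}/9\ge c/h$. In particular $N^2\ge cn/h\ge cn^\kappa$.

Let $\Pi_\tau$ be the spectral projector of $S$ for eigenvalues at least $1-\tau$. We claim that
$$(\Pi_\tau)_{ii}\le C\sqrt\tau.\tag{C1}$$
The argument adapts that of Lyons and Oveis Gharan (2018) to our weights. We may assume $\tau\le1/2$. It suffices to bound $f_i^2$ for a unit vector $f$ in the range of $\Pi_\tau$ with $f_i>0$. Put $\varphi_j=f_j/\sqrt{a_j}$. Then
$$\sum_ja_j\varphi_j=0,\qquad\sum_ja_j\varphi_j^2=1,\qquad\sum_{j<j'}a_{jj'}(\varphi_j-\varphi_{j'})^2\le\tau .$$
The set $U=\{j:\varphi_j>\varphi_i/2\}$ therefore omits some unit, and $|U|\le4/(h\varphi_i^2)$. Take a shortest path of strong links from $i$ to the complement of $U$, and let $\ell$ be its length. The Cauchy–Schwarz inequality gives $\varphi_i^2\le4\ell\tau$.

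Suppose $\ell\ge2$. The units at positions $0,3,6,\ldots$, up to position $\ell-2$, have disjoint sets of strong neighbours, all inside $U$. So $|U|\ge h\ell/6$. It follows that $\varphi_i^4\le96\tau/h^2$ and $f_i^2\le10K\sqrt\tau$.

Suppose $\ell=1$. Then $f_i^2\le4Kh\tau$. Also $f=S\tilde f$ with $\|\tilde f\|\le2$, so $f_i^2\le4(S^2)_{ii}\le4K/h$. The geometric mean of the two bounds is $4K\sqrt\tau$. This proves (C1).

An eigenvalue $x$ of $S$ gives the eigenvalue $g=x/(1-\lambda x)$ of $G$. If $x\le0$, then $|g|\le1/\kappa$. If $x>0$, then $0<g\le1/(1-x)$. By (C1), $\operatorname{tr}\Pi_\tau<1$ when $\tau<c/n^2$, so $\|G\|_{\rm sp}\le Cn^2$.

Let $\mu_i$ be the spectral measure of $S$ at the $i$th coordinate vector. By (C1), $\mu_i(|g|>s)\le Cs^{-1/2}$ for $s\ge1/\kappa$. Hence
$$(G^2)_{ii}=\int_0^{\|G\|_{\rm sp}}2s\,\mu_i(|g|>s)\,ds\le C(1+N^{3/2})\le C\eta^2N^2 .$$
This proves (i).

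For (ii), we first show $(S^2)_{ii}\le1-c$. This is clear if $h\ge2K$. If $h<2K$, each unit has at most $2K^2$ strong links. By connectivity, some unit $j\ne i$ is then two strong links from $i$, and $(W^2)_{ij}\ge(2K^2)^{-2}$. The rows of $W^2$ sum to one, so $(W^2)_{ii}\le1-c$. The first inequality follows for small $c_0$.

Next, $G_t=S+tSG_t$ and $S_{ii}=-v_i^2$ give
$$\Delta_i(t)=-v_i^2+t(SG_t)_{ii}.\tag{C2}$$
The last term is at most $(1-2c_0)(G_t^2)_{ii}^{1/2}$ in absolute value, and $v_i^2\le K/n\le c_0(G_t^2)_{ii}^{1/2}$. ∎

By (A3) and Lemma C1(i), part (ii) applies to every $t\in I_L(\theta)$. On that interval we also have
$$\|G_t\|_{\rm row}+\|\Delta\|_{\rm sp}\le C_L\eta N,\qquad \|\Delta\|\le N_t\le(1+L)N.\tag{C3}$$

**Lemma C2.** For $t\in I_L(\theta)$ and every $u$,
$$\operatorname{sign}(\delta)\{q(t)-q(\lambda)\}\ge\frac{c_0}2|\delta|\Big\{\|\xi\|^2+\sum_i(G_tG)_{ii}(Mu)_i^2\Big\}.$$

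*Proof.* Let $s$ lie between $t$ and $\lambda$. By (4) and Lemma C1(ii),
$$-q'(s)\ge c_0\Big\{\|\xi\|^2+\sum_i(G_s^2)_{ii}\,e_i(s)^2\Big\}.$$
By (A2), $e_i(s)^2\ge(Mu)_i^2/2-(\lambda-s)^2\xi_i^2$. By (A3) and (C3), $(\lambda-s)^2(G_s^2)_{ii}\le C_L\eta^2\le1/2$. Therefore
$$-q'(s)\ge\frac{c_0}2\Big\{\|\xi\|^2+\sum_i(G_s^2)_{ii}(Mu)_i^2\Big\}.$$
Integrate, using $\int_t^\lambda G_s^2\,ds=\delta G_tG$. ∎

**Lemma C3.** Let $t\in I_L(\theta)$.

(i) As a polynomial in $u$, $q(t)/R$ is diffuse with constant $C_L$.

(ii) Under normal errors, $\operatorname{Var}q(t)\ge c_LR^2$.

*Proof.* Put $H=MB-I=\delta G-PB$, so that $H'=\delta G-P-\delta GP$. By (A2), $q(t)=\gamma+l'u+u'\Gamma u$, where
$$\gamma=\delta\|b\|^2-\delta^2b'\Delta b,\qquad l=b+2\delta Gb-2\delta(I+H')\Delta b,\tag{C4}$$
$$\Gamma=(G-\Delta)+\operatorname{sym}(GH)-H'\Delta-\Delta H-H'\Delta H.\tag{C5}$$
Equivalently,
$$\Gamma=B\operatorname{sym}(\Gamma_1)B,\qquad \Gamma_1=MG_t-M\Delta M.\tag{C6}$$

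(i) Assumption B2(i) gives $\|P\|_{\rm row}\le C\eta$ and $\max_i|b_i|\le C\eta\|b\|$. We use (A3), (C3) and the inequality $\|Y_1Y_2\|_{\rm row}\le\|Y_1\|_{\rm row}\|Y_2\|_{\rm sp}$. They give
$$\|H\|\le C_L,\qquad\|H\|_{\rm row}+\|H'\|_{\rm row}\le C_L\eta .$$
The last term of $l$ has norm at most $C_L\eta\|b\|$. Hence $\|l\|\le C_L\|b\|$ and $\max_i|l_i|\le C_L\eta\|b\|$. By (C5), $\|\Gamma\|\le C_LN$ and $\|\Gamma\|_{\rm row}\le C_L\eta N$.

It remains to bound $\sum_i|\Gamma_{ii}|$. The first term of (C5) contributes $|\delta|\operatorname{tr}(G_tG)\le C_LN$, by (A1). Each other term is a product of two matrices with Frobenius norms at most $C_LN$ and $C_L$, so it also contributes at most $C_LN$. This proves (i).

(ii) The variance is at least $c(\|l\|^2+\|\Gamma\|^2)$. If $\|b\|\ge8LN$, then $2|\delta|\|G\|_{\rm sp}\le1/4$, and (C4) gives $\|l\|\ge\|b\|/2$. It therefore suffices to show $\|\Gamma\|\ge c_LN$.

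We have $\Gamma_1=M\Gamma_1$, and $M\Gamma_1M$ is symmetric. Thus
$$\|\operatorname{sym}(\Gamma_1)\|^2=\|M\Gamma_1M\|^2+\tfrac12\|M\Gamma_1P\|^2\ge\tfrac12\|\Gamma_1\|^2 .$$
In (C2), write $SG_t=SMG_t+SPG_t$ and apply the Cauchy–Schwarz inequality to each diagonal entry. Since $\|SP\|\le\sqrt k$, we get
$$\|\Delta\|\le1+(1-2c_0)\|MG_t\|+2\sqrt k\,\|G_t\|_{\rm row}.$$
Hence $\|\Gamma_1\|\ge\|MG_t\|-\|\Delta\|\ge2c_0\|MG_t\|-C_L\eta N$. Finally, $\|MG_t\|=\|MGB^{-1}\|\ge\kappa N/(1+L)$ by Assumption B2(ii). The claim follows from (C6) and (A3). ∎

**Lemma C4.**

(i) For every $\varepsilon>0$ there is $L$, not depending on $\theta$, such that the endpoints of $I_L(\theta)$ satisfy $F^G_\theta(t_-)\le\varepsilon$ and $F^G_\theta(t_+)\ge1-\varepsilon$.

(ii) For $t,\tilde t\in I_L(\theta)$, we have $|F^G_\theta(t)-F^G_\theta(\tilde t)|\le C_L(R|t-\tilde t|)^{1/3}$.

*Proof.* Take the errors to be normal.

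(i) Let $L\ge2$ and $t=t_\pm$. We use three moment bounds, with constants free of $L$:
$$\mathrm Eq(\lambda)^2\le CR^2,\qquad \mathrm E\|\xi\|^2\ge cR^2,\qquad \mathrm E\sum_i(G_tG)_{ii}(Mu)_i^2\ge c\operatorname{tr}(G_tG).$$
The first is Lemma C3(i) at $t=\lambda$, where $\gamma=0$. The second is Assumption B2(ii). The third holds because $\mathrm E(Mu)_i^2\ge cM_{ii}\ge c/2$.

Fix $x\in(0,1)$. Apply Chebyshev's inequality to $q(\lambda)$ and (A4) to the two nonnegative polynomials. By Lemma C2, with probability at least $1-C\sqrt x$,
$$\operatorname{sign}(\delta)\,q(t)\ge cx|\delta|\{R^2+\operatorname{tr}(G_tG)\}-R/\sqrt x.\tag{C7}$$

Put $w=|\delta|R$ and $p=\delta^2\operatorname{tr}(G_tG)$. Then $|\delta|\{R^2+\operatorname{tr}(G_tG)\}=R(w+p/w)$. Let $\beta_j$ be the eigenvalues of $B$. By (A1), $p=\sum_j(\beta_j-1)^2/\beta_j$, so $1/\beta_j\le p+2$ for every $j$. Consequently
$$\delta^2N_t^2=\sum_j(\beta_j-1)^2/\beta_j^2\le p(p+2)\le(p+1)^2 .$$
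Since $\rho_\theta(t)=L$, either $w=L$ or $p\ge L-1$. In both cases $w+p/w\ge\sqrt L$.

Choose $x$ with $C\sqrt x\le\varepsilon$, and then $L$ with $cx\sqrt L>x^{-1/2}$. The right side of (C7) is positive, and (5) gives the claim.

(ii) By (4), (A2) and (C3), $\mathrm E|q'(s)|\le C_LR^2$ on $I_L(\theta)$. Let $t<\tilde t$. By (5), (A4), Lemma C3(ii) and Markov's inequality,
$$F^G_\theta(\tilde t)-F^G_\theta(t)\le\Pr\{|q(t)|\le xR\}+\Pr\{q(t)-q(\tilde t)>xR\}\le C_L\{\sqrt x+R(\tilde t-t)/x\}.$$
Take $x=\{R(\tilde t-t)\}^{2/3}$. ∎

For the next lemma, fix a bounded function $f$ with three bounded derivatives. For $s\in[0,\infty)^n$, put $\chi_Q(s)=\mathrm Ef\{Q(\sqrt s\circ\zeta)\}$. Squares and square roots of vectors are taken entrywise, and constants may depend on $f$ and on the diffuseness constant. Part (i) is the invariance principle of Rotar (1979) and Mossel, O'Donnell and Oleszkiewicz (2010), with diagonal terms allowed.

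**Lemma C5.**

(i) Let $Q$ be diffuse. Let $x_1,\dots,x_n$ be independent and centred, with variances $s_i$ and bounded sixth moments. Then $|\mathrm Ef\{Q(x)\}-\chi_Q(s)|\le C\eta^{1/2}$.

(ii) Let $\mathcal Q$ be a family of diffuse polynomials with a common constant. Suppose that it has an $n^{-3}$-net of size $n^{O(1)}$ for the maximum norm on coefficients. If $\max_i|\hat e_i-u_i|=O_p(\eta^{1/2})$, then
$$\sup_{Q\in\mathcal Q}|\chi_Q(\hat e^2)-\chi_Q(\sigma^2)|\to_p0 .$$

*Proof.* (i) Replace the coordinates by normal ones, one at a time. As a function of $x_i$, $Q$ equals a constant plus $x_iY_i+\Gamma_{ii}x_i^2$. Here $Y_i=l_i+2\sum_{j\ne i}\Gamma_{ij}x_j$ is independent of $x_i$, and $\mathrm EY_i^4\le C\omega_i^2$.

Expand $f\circ Q$ to second order at $x_i=0$. The polynomial terms have the same expectation before and after the replacement. The third derivative in $x_i$ is
$$f'''(Q)(Y_i+2\Gamma_{ii}x_i)^3+6f''(Q)\,\Gamma_{ii}(Y_i+2\Gamma_{ii}x_i).$$
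Since $|\Gamma_{ii}|\le\omega_i$, the remainder has expectation at most $C\omega_i^{3/2}$. Summing over $i$ gives the bound.

(ii) The heat equation gives $\partial\chi_Q/\partial s_i=\mathrm E\{f'(Q)\Gamma_{ii}+\tfrac12f''(Q)(\partial_iQ)^2\}$. Therefore
$$|\partial\chi_Q/\partial s_i|\le C(1+\max_js_j)\,\omega_i.\tag{C8}$$
Let $\tau=\eta^{-1/16}$ and $\bar s_i=\min\{u_i^2,\tau\}$. By Assumption B1, $\bar s=u^2$ with probability tending to one. On that event, (C8) gives
$$\sup_Q|\chi_Q(\hat e^2)-\chi_Q(\bar s)|=O_p(\tau^{3/2}\eta^{1/2})=o_p(1).$$

Next, $|\mathrm E\bar s_i-\sigma_i^2|\le C/\tau$. Apply (i) to the variables $\sqrt{\bar s_i}\,\zeta_i$, and then (C8). This gives $|\mathrm E\chi_Q(\bar s)-\chi_Q(\sigma^2)|\le C(\eta^{1/2}+1/\tau)$.

Finally, changing $u_i$ changes $\chi_Q(\bar s)$ by at most $C\tau^2\omega_i$. The squares of these bounds sum to at most $C\eta^{3/4}$. The bounded differences inequality (McDiarmid, 1989) yields
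$$\Pr\{|\chi_Q(\bar s)-\mathrm E\chi_Q(\bar s)|>\eta^{1/4}\}\le2\exp(-c\eta^{-1/4}).$$
A union bound covers the net. Moving from $Q$ to its nearest net point changes $\chi_Q(\bar s)$ by at most $C\tau/n$. ∎

### C.2 Proof of Theorems

*Proof of Theorem 4.1.* Fix $L$ and $x>0$. Choose smooth functions $f_\pm$ with
$$1\{s\le-x\}\le f_-(s)\le1\{s\le0\}\le f_+(s)\le1\{s\le x\}.$$
For $t\in I_L(\theta)$, apply Lemma C5(i) to $Q=q(t)/R$ and $f_\pm$. Together with (5), Lemma C3 and (A4), this gives
$$\sup_{t\in I_L(\theta)}|F_\theta(t)-F^G_\theta(t)|\le C_L\sqrt x+o(1).\tag{C9}$$
Let $x\to0$. Lemma C4(i) and the monotonicity of distribution functions extend the convergence to all $t$, which is (ii). They also show that
$$\rho_\theta(\hat\lambda)=O_p(1),\tag{C10}$$
which implies (i).

For (iii), take $\tilde\lambda\in\Theta$ with $|\tilde\lambda-\lambda|=\varepsilon/R$, where $\varepsilon\le1/2$. Let $\delta$ and $B$ correspond to $t=\tilde\lambda$, and put $\tilde m=PBm$. Then $\tilde m\in\mathcal M$ and $\|\tilde m\|\le n$.

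On the orthogonal complement of $v$, the vector $(I-\tilde\lambda S)z$ is $N(Bm,B^2)$ under $\theta$ and $N(\tilde m,I)$ under $\tilde\theta$. The means differ by $MBm=\delta b$. The Kullback–Leibler divergence is therefore
$$\tfrac12\sum_j(\beta_j^2-1-2\log\beta_j)+\tfrac12\delta^2\|b\|^2\le C\delta^2R^2=C\varepsilon^2,$$
where the $\beta_j$ are the eigenvalues of $B$. Pinsker's inequality completes the proof. ∎

*Proof of Theorem 4.2.* By Theorem 4.1(ii), we may assume normal errors.

Suppose (6) holds. Let $\Omega=\operatorname{Var}q(\lambda)$ and $\Upsilon=-\mathrm Eq'(\lambda)$. Both have order $R^2$, by Lemma C3 and the bounds on $q'$ in the proofs of Lemmas C2 and C4.

At $t=\lambda$ we have $\gamma=0$ and $H=-P$. In (C5), the matrix $G-\Delta$ then has zero diagonal. The other terms have rank at most $2k$ and spectral norm at most $C\|G\|_{\rm sp}$. Thus $\mathrm Eq(\lambda)=o(R)$ and $\|\Gamma\|_{\rm sp}=o(R)$. For $r\ge3$, the $r$th cumulant of $q(\lambda)$ is $O(\|\Gamma\|_{\rm sp}^{r-2}R^2)$. Hence $q(\lambda)/\sqrt\Omega\to_dN(0,1)$.

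Let $t=\lambda+x\sqrt\Omega/\Upsilon$ with $x$ fixed. By (6), $\|B-I\|_{\rm sp}\to0$, so $t\in I_L(\theta)$ for some fixed $L$. Moreover, $\|G_t-G\|$ and $\|\Delta(t)-\Delta(\lambda)\|$ are $o(N)$. By (C4) and (C6), $l$ and $\Gamma$ differ in norm by $o(R)$ from their values at $\lambda$. So $\operatorname{Var}\{q(t)-q(\lambda)\}=o(R^2)$.

For the mean, consider (4) at a point $s$ between $\lambda$ and $t$. Replacing $e(s)$ by $Mu$ changes its expectation by $o(R^2)$, because $|\lambda-s|\,\|G_s\|_{\rm row}\to0$. Replacing $G_s$ by $G$ also changes it by $o(R^2)$, by the Cauchy–Schwarz inequality. Therefore
$$q(t)=q(\lambda)-x\sqrt\Omega+o_p(R).$$
By (5), $\Upsilon(\hat\lambda-\lambda)/\sqrt\Omega\to_dN(0,1)$.

Conversely, suppose $\|G\|_{\rm sp}\ge cR$ along a subsequence. The negative eigenvalues of $G$ are bounded and $R\to\infty$, so $\|G\|_{\rm sp}$ is an eigenvalue of $G$. By (A1), $\sup\Lambda=\lambda+1/\|G\|_{\rm sp}$, and hence $R(\hat\lambda-\lambda)\le1/c$.

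By Lemma C4, $R(\hat\lambda-\lambda)$ converges along a further subsequence to a law without atoms. That law is bounded above, so it is not normal. The convergence of types theorem rules out a normal limit under any other centring and scaling. ∎

*Proof of Theorem 4.3.* We first check the residuals. By (A2), $\hat e-u=-Pu+(\lambda-\hat\lambda)\xi$, and $\max_i|(Pu)_i|=O_p(\eta)$. The rows of $MG$ have norm at most $C\eta N$. Rosenthal's inequality with a large exponent and a union bound then give $\max_i|\xi_i|=O_p(\eta^{1/2}R)$. By Theorem 4.1(i), $\max_i|\hat e_i-u_i|=O_p(\eta^{1/2})$.

Fix $L$. Let $\mathcal Q$ consist of the polynomials $q(t)/R(\tilde\theta)$ generated by $\tilde\theta$, where $\tilde\lambda\in\Theta$, $\|\tilde m\|\le n^4$ and $t\in I_L(\tilde\theta)$. They are diffuse by Lemma C3. They are indexed by at most $k+1$ real parameters of polynomial size. Their coefficients are Lipschitz in these parameters with constant $n^{O(1)}$, by (A1), (A3) and Lemma C1(i).

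So Lemma C5(ii) applies to $\mathcal Q$. The smoothing argument in (C9) and Lemma C4(i) give
$$\sup_{\tilde\lambda\in\Theta,\ \|\tilde m\|\le n^4}\ \sup_t\,|F^*_{\tilde\theta}(t)-F^G_{\tilde\theta}(t)|\to_p0.\tag{C11}$$
Since $\|\hat m(\tilde\lambda)\|\le2\|z\|=O_p(n^3)$, all candidates in Algorithm 1 satisfy $\|\tilde m\|\le n^4$ with probability tending to one.

(i) By Lemma C4, every $a\in(0,1)$ equals $F^G_\theta(t_a)$ for some $t_a$ when $n$ is large. Theorem 4.1(ii) then shows that $F^G_\theta(\hat\lambda)$ is asymptotically uniform on $(0,1)$. By (C11), so is $F^*_\theta(\hat\lambda)$. Also, $\|\hat m(\lambda)-m\|=\|PJu\|=O_p(1)$. The true $m$ is therefore a candidate with probability tending to one, and (i) follows.

(ii) With probability tending to one, every candidate at $\tilde\lambda=\lambda$ satisfies $\|\tilde m-m\|\le2r_n$. For such $\tilde m$, the vector $MG\tilde m$ is within $o(R)$ of $b$.

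Let $t\in I_L(\theta)$. By (C4), replacing $m$ by $\tilde m$ changes $\gamma$ and $l$ by $o(R)$, and it leaves $\Gamma$ unchanged. Lemma C3(ii), (A4) and Lemma C4(i) give $\sup_t|F^G_{\tilde\theta}(t)-F^G_\theta(t)|\to0$, uniformly in these $\tilde m$. By (C11), all the values $F^*_{\tilde\theta}(\hat\lambda)$ equal $F^G_\theta(\hat\lambda)+o_p(1)$. This proves (ii).

(iii) Take $L$ from Lemma C4(i) with $\varepsilon=\alpha/4$. By (C11), with probability tending to one, every accepted $\tilde\theta$ satisfies $\hat\lambda\in I_L(\tilde\theta)$. In particular,
$$|\hat\lambda-\tilde\lambda|\le L/R(\tilde\theta).\tag{C12}$$
All stochastic orders below are uniform over accepted $\tilde\theta$.

Let $\tilde B=(I-\tilde\lambda S)(I-\lambda S)^{-1}$. Apply (A3) at $t=\hat\lambda$ to both $\tilde\theta$ and $\theta$, using (C10). This shows that $\|\tilde B\|_{\rm sp}+\|\tilde B^{-1}\|_{\rm sp}=O_p(1)$. Hence $N=O_p(1)N_{\tilde\lambda}$, and (C12) gives the first bound.

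For the second bound, note that $Sz=G_{\tilde\lambda}\{\hat m(\tilde\lambda)+e(\tilde\lambda)\}$. By (A1) and (A2),
$$MG_{\tilde\lambda}\tilde m=M\tilde B^{-1}\xi-MG_{\tilde\lambda}Mu+MG_{\tilde\lambda}\{\tilde m-\hat m(\tilde\lambda)\}.$$
Since $\xi'M\tilde B^{-1}\xi=\xi'\tilde B^{-1}\xi$, the first term has norm at least $\|\xi\|/\|\tilde B\|_{\rm sp}$. Since $G_{\tilde\lambda}=\tilde B^{-1}G$, the other two terms have norms $O_p(N)$ and $O_p(r_n\|G\|_{\rm sp})$. Also $\|b\|\le\|\xi\|+O_p(N)$. Therefore
$$R=O_p(1)\{\|MG_{\tilde\lambda}\tilde m\|+N+r_n\|G\|_{\rm sp}\}=O_p(1)\,R(\tilde\theta)\,(1+r_n\|G\|_{\rm sp}/N).$$
Combining this with (C12) completes the proof. ∎

*Proof of Theorem 5.1.* Index the eigenvalues of $S$ on the orthogonal complement of $v$ by the nonzero $j\in\mathbb Z^d\cap(-\ell/2,\ell/2]^d$. They are $x_j=d^{-1}\sum_{r=1}^d\cos(2\pi j_r/\ell)$. We have $1-x_j\asymp\nu_n|j|^2$ uniformly, and $(1-x_j)/\nu_n\to|j|^2$ for fixed $j$.

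It follows that $\|G\|_{\rm sp}\asymp\ell^2$. Also, $N^2$ has order $\ell^4$ for $d\le3$, order $\ell^4\log\ell$ for $d=4$, and order $\ell^d$ for $d\ge5$. Since $R=N$, Theorem 4.2 gives (ii) and the non-normality in (i).

Let $d\le3$. By Theorem 4.1(ii) and scale invariance, we may take $u\sim N(0,I)$. Let $\zeta_j$ be its coordinates in a real orthonormal eigenbasis. Fix $s>-1$ and put $t=1-\nu_ns$, which lies in $\Lambda$ for large $\ell$. Then $\delta/\nu_n\to s-c$.

Let $g_j$ and $\tilde g_j$ be the eigenvalues of $G$ and $G_t$. For fixed $j$,
$$\nu_ng_j\to(|j|^2+c)^{-1},\qquad\nu_n\tilde g_j\to(|j|^2+s)^{-1},$$
and both are $O(|j|^{-2})$ uniformly in $j$. Translation invariance gives $\Delta_i(t)=\operatorname{tr}G_t/n$. By (A1),
$$q(t)=\sum_jg_j(\zeta_j^2-1)+\delta\sum_j(g_j^2\zeta_j^2+g_j\tilde g_j)+\operatorname{tr}G_t\Big\{1-\frac1n\sum_j(1+\delta g_j)^2\zeta_j^2\Big\}.$$

Let $T_n=\sum_j|j|^{-2}$, which is $O(1)$, $O(\log\ell)$ and $O(\ell)$ for $d=1,2,3$. The last term, multiplied by $\nu_n$, is $O_p\{T_n(\sqrt n+T_n)/n\}=o_p(1)$. Since $\sum_{j\ne0}|j|^{-4}<\infty$ for $d\le3$, dominated convergence in $L^2$ gives $\nu_nq(t)\to_d\Psi(s)$.

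Almost surely, $\Psi$ is continuous and strictly increasing on $(-1,\infty)$, with limits $-\infty$ and $+\infty$. For each $s$, the variable $\Psi(s)$ has no atom, because its coefficients on the $\zeta_j^2$ are positive. By (5),
$$\Pr\{(1-\hat\lambda)/\nu_n\ge s\}\to\Pr\{\Psi(s)\le0\}.$$
The right side is the probability that the zero of $\Psi$ is at least $s$. ∎
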